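# Rigorous dimer gap in frustrated double spin-chain models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed-form rigorous bounds on the excitation gap of the $S=1/2$ double spin chain with next-nearest-neighbor coupling $J_1$ and alternating couplings $J_2,J_3$. For $J_2>2|J_1|$ the gap is at least $[(J_2-2|J_1|)^2-4J_2|J_3-2J_1|]^{1/2}$ whenever the radicand is positive. On the line of exact dimer ground states we bound the lowest excitation from both sides at every wave number. The bulk gap of the Majumdar-Ghosh model is at least $1/5$ of the nearest-neighbor coupling, and the bond-alternation model has a gap of at least $J_2-J_3$. We also prove that the uniform frustrated ring has a unique singlet ground state for every frustration below the Majumdar-Ghosh point.

## I. Introduction

Double spin chains provide the standard examples of a spin gap. The Majumdar-Ghosh (M-G) model [1] and its extension by Shastry and Sutherland [2] have exact dimer ground states, while the ladder and the bond-alternation model connect the dimers to the Haldane chain. All of them are special cases of

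$$
H=\sum_{n}\big[J_1(\boldsymbol\sigma_n\!\cdot\!\boldsymbol\sigma_{n+1}+\boldsymbol\tau_n\!\cdot\!\boldsymbol\tau_{n+1})+J_2\,\boldsymbol\sigma_n\!\cdot\!\boldsymbol\tau_n+J_3\,\boldsymbol\tau_n\!\cdot\!\boldsymbol\sigma_{n+1}\big],\tag{1}
$$

with $N$ dimers of $S=1/2$ spins. Nakamura, Takada, Okamoto and Kurosawa [3] obtained an analytic dispersion relation for this model from the Kennedy-Tasaki transformation [4]. Their formula is a difference of two variational energies, so in general it bounds the gap from neither side.

Rigorous knowledge is more limited. The M-G model is known to be gapped [5], and stability theorems [6] give a gap in an unspecified neighborhood of the exact dimer line. Numerical certificates [7] apply to frustration-free Hamiltonians. For $J_1=0$, the loop representation [8] and the theory of the quantum random-cluster model [9] give exponential decay at any alternation, without an explicit rate. The recent computer-assisted proof of the Haldane gap [10] was extended by Lu [11], who certified gaps of $0.5347$ at $(J_1,J_2,J_3)=(0,\frac32,\frac12)$ and $1.1024$ at $(1,4,0)$. That method requires reflection positivity, and both points are unfrustrated.

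In this paper we prove the following four statements. The gap $\Delta$ refers to all excitations, including singlets.

**(a) General couplings.** Let $J_2>2|J_1|$. If the radicand is positive, every ring with $N\ge3$ has a unique ground state and

$$
\Delta\ \ge\ \sqrt{(J_2-2|J_1|)^2-4J_2|J_3-2J_1|}.\tag{2}
$$

**(b) The exact dimer line.** Let $J_3=2J_1=1\le J_2$. In the infinite chain, the lowest excitation energy $\omega(k)$ above the product of $J_2$-singlets satisfies

$$
f_k\!\left(J_2-\tfrac95+\tfrac58\cos^2\tfrac k2\right)\le\omega(k)\le f_k\!\left(J_2-\tfrac12\right),\qquad
f_k(\lambda)=J_2+\frac{\lambda-\sqrt{\lambda^2+2\cos^2(k/2)}}2 .\tag{3}
$$

In particular, the bulk gap of the M-G model $(J_2=1)$ is at least $1/5$.

**(c) The bond-alternation model.** For $J_1=0$ and $0<J_3<J_2$, every open chain of $N$ dimers has

$$
\Delta\ge J_2-J_3.\tag{4}
$$

**(d) Level ordering.** If $J_2>2|J_1|$ and $J_3\ge2|J_1|$, every ring with $N\geq3$ has a unique ground state, and it is a singlet. For an open chain, $J_2>2|J_1|$ alone suffices. If $J_3>2|J_1|$, the lowest level with $S\ge1$ of the open chain is a single triplet.

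In Sec. II we transform the Hamiltonian, prove (d), and construct the ground state needed for (a). Section III treats the excited states and proves (a)–(c). Section IV discusses the accuracy and the limits of the bounds.

## II. Ground state

We first put the nonlocal transformation of Refs. [3,4] in a symmetric form. Let $P_0=1$, and let $P_x,P_y,P_z$ be the Pauli matrices. We regard the letters $\{0,x,y,z\}$ as the group $\mathbb Z_2\times\mathbb Z_2$, and define signs by $P_\alpha P_vP_\alpha=\chi_\alpha(v)P_v$.

Every state of one dimer can be written as $(M\otimes1)|\text{singlet}\rangle$ with a $2\times2$ matrix $M$. The choices $M=P_v$ give the singlet and the three triplet states. The operators $2\sigma^\alpha$ and $2\tau^\alpha$ act as $M\to P_\alpha M$ and $M\to-MP_\alpha$. With $X_n^\alpha=-4\sigma_n^\alpha\tau_n^\alpha$ and $B_n^\alpha=-4\tau_n^\alpha\sigma_{n+1}^\alpha$, Eq. (1) reads

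$$
H=-\frac14\sum_n\sum_{\alpha=x,y,z}\Big[J_2X_n^\alpha+\big(J_3-J_1X_n^\alpha-J_1X_{n+1}^\alpha\big)B_n^\alpha\Big].\tag{5}
$$

To a word $v=v_1\cdots v_N$ with charge $q=\sum_nv_n$ we assign the state $|v\rangle=M_1\otimes\cdots\otimes M_N$, where $M_n$ equals $P_{v_n}$ up to a phase. The overall phase is fixed by $M_1M_2\cdots M_N=P_q$. The $\pi$ rotation $\prod_nX_n^\alpha$ has the eigenvalue $\chi_\alpha(q)$, so $q$ is conserved.

Clearly $X_n^\alpha|v\rangle=\chi_\alpha(v_n)|v\rangle$. The operator $B_n^\alpha$ sends $M_n\otimes M_{n+1}$ to $M_nP_\alpha\otimes P_\alpha M_{n+1}$, which preserves the matrix product. It therefore adds $\alpha$ to $v_n$ and $v_{n+1}$ without any phase. The off-diagonal elements of $-4H$ are the following, together with all permutations of $x,y,z$:

$$
\begin{array}{lll}
00\leftrightarrow xx,& x0\leftrightarrow0x:&\quad J_3-2J_1,\\
x0\leftrightarrow yz,& 0x\leftrightarrow yz:&\quad J_3,\\
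xx\leftrightarrow yy,& xy\leftrightarrow yx:&\quad J_3+2J_1.
\end{array}\tag{6}
$$

They are nonnegative for $J_3\ge2|J_1|$, as Nakamura found for use in Monte Carlo simulations of open chains [12]. On a ring a sign remains. The closing operator $B_N^\alpha$ conjugates the matrix product by $P_\alpha$, and so carries the factor $\chi_\alpha(q)$.

To control this sign we use a second basis at the same time. Let $\hat H$ be the matrix obtained by omitting the factor $\chi_\alpha(q)$. For an open chain $\hat H=H$. Represent $|v\rangle$ by the function $\prod_n\chi_{v_n}(s_n)$ of "colors" $s_n\in\{0,x,y,z\}$. Then $B_n^\alpha$ becomes multiplication by $\chi_\alpha(s_n+s_{n+1})$, and $X_n^\alpha$ shifts $s_n$ by $\alpha$. This shift enters $-4\hat H$ with the coefficient

$$
J_2-J_1B_{n-1}^\alpha-J_1B_n^\alpha\ \ge\ J_2-2|J_1|.
$$

For $J_2>2|J_1|$, the Perron-Frobenius theorem shows that $\hat H$ has a unique ground state, positive in the color basis. It is invariant under the global shifts, so it has $q=0$. In this sector $\hat H=H$.

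For a ring with $J_3\ge2|J_1|$, take any normalized $\psi$ with $q\ne0$. Let $\tilde\psi$ be obtained by replacing its amplitudes in the *word* basis by their moduli. Equation (6) gives $\langle\psi|H|\psi\rangle\ge\langle\tilde\psi|\hat H|\tilde\psi\rangle$. Since $\tilde\psi$ also has $q\neq0$, this exceeds the ground-state energy of $\hat H$. Thus the ground state of $H$ is unique for both boundary conditions, and a nondegenerate level is a singlet.

For an open chain with $J_3>2|J_1|$, the moves (6) connect all words with $q=z$. The lowest state of this sector is therefore unique and positive. It overlaps the triplet $|z0\cdots0\rangle$, so it has $S=1$. Every multiplet with $S\ge1$ meets this sector, in dimension $[2S+1-(-1)^S]/4$. This completes the proof of (d), which extends the singlet theorem of Lieb and Mattis [13] into the frustrated region.

Next we construct an eigenstate of the ring under the hypothesis of (a). We use the exponential ansatz developed from the work of Kirkwood and Thomas [14,15]. Put

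$$
g=2|J_1|,\qquad d=|J_3-2J_1|,\qquad a=J_2-g>0.
$$

The three amplitudes in Eq. (6) have moduli at most $d$, $d+g$ and $d+2g$. Only these moduli matter, so here we use the product states $\bigotimes_nP_{v_n}$ without the nonlocal phases.

Define the product of two words to be their sum as words if their triplets occupy disjoint sites, and the zero vector otherwise. This makes the state space a commutative algebra whose unit is the singlet product. The $\ell^1$ norm of the coefficients is submultiplicative. Up to a constant, $H=J_2\mathcal N+\sum_nV_n$, where $\mathcal N$ counts triplets and $V_n$ couples the dimers $n,n+1$. For any $T$ without a constant term,

$$
e^{-T}H(e^T)=J_2\mathcal NT+\sum_n\Phi_n(T),\qquad \Phi_n(T)=e^{-T}V_n(e^T).\tag{7}
$$

Let $T_1,T_2,T_{12}$ be the parts of $T$ with a triplet on $n$ but not $n+1$, on $n+1$ but not $n$, and on both. Multiplication by the rest of $T$ commutes with $V_n$. Hence

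$$
\Phi_n=(1-T_1-T_2-T_{12}+T_1T_2)\,V_n(1+T_1+T_2+T_{12}+T_1T_2).
$$

For translation-invariant $T$ we have $\|T_1\|=\|T_2\|\equiv\xi$, and we put $\eta=\|T_{12}\|$. The left factor can place a triplet only on a dimer that is a singlet after $V_n$ has acted. Reading off Eq. (6) for inputs with no, one and two triplets, we obtain $4\|\Phi_n\|\le F(\xi,\eta)$ with

$$
F=3d+2\xi\big[2(d+g)+d(1+\xi)\big]+(\eta+\xi^2)\big[4g+3d+2(g+d)\xi+d(\eta+\xi^2)\big].\tag{8}
$$

Each multilinear term of $4\Phi_n$ is bounded by the corresponding monomial of $F$. Moreover, $F(\xi,\eta)$ is dominated coefficient by coefficient by $G(\xi+\eta)$, where

$$
G(m)=F(m,0)=3d+(4g+6d)m+(4g+5d)m^2+2(g+d)m^3+dm^4.
$$

Let $m$ be the smaller root of $am=d+J_2m^2$. Then $0\le m\le1/2$. Iterating $am=d+gm^2+m(am)$ gives $am\ge gm^2+d(1+m+m^2+m^3)$. Using also $J_2m=gm+d+gm^2+am^2$, we find

$$
\begin{aligned}
4J_2m-G(m)&\ge d(1-2m)(1-m^2)\ge0,\\
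4g+8J_2m-G'(m)&\ge2d(1-m)\ge0.
\end{aligned}\tag{9}
$$

Consider the compact convex set of translation-invariant $T$ with $\xi+\eta=\|\mathcal NT\|/N\le m$. By the first inequality, it is mapped into itself by $T\mapsto-(J_2\mathcal N)^{-1}\sum_n\Phi_n(T)$, where the constant term of the sum is discarded. Brouwer's theorem gives a fixed point. There Eq. (7) equals a constant $E$, so $e^T$ is an eigenstate. We show below that it is the ground state.

## III. Excited state

We begin with general couplings. Let $w$ be a word with $|w|\ge1$ triplets. Differentiating Eq. (7) at the fixed point in the direction $w$ gives

$$
e^{-T}(H-E)(e^Tw)=J_2|w|\,w+\sum_n\partial_w\Phi_n(T).
$$

Only bonds touching a triplet of $w$ contribute. A bond joining two triplets contributes at most $\partial_\eta F/4$ in norm. The two bonds bordering a run of triplets together contribute at most $\partial_\xi F/4$. There are $|w|$ contributions of these two kinds, and each is at most $G'(m)/4$.

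The matrix $e^{-T}(H-E)e^T$ annihilates the unit. We apply Gershgorin's theorem to its block on the nonempty words. By Eq. (9), all remaining eigenvalues of $H-E$ are at least

$$
J_2-\tfrac14G'(m)\ \ge\ a-2J_2m=\sqrt{a^2-4J_2d}.
$$

This proves (a).

We now turn to the M-G point $(J_1,J_2,J_3)=(\frac12,1,1)$, where Eq. (2) vanishes. The excitations of the infinite dimer state are spanned by the nonempty words with finitely many triplets. Their finite combinations form a core for the Hamiltonian $H_0$, which we measure from the dimer state.

The amplitudes (6) are now $0,1,2$, and we call them rates $c_{ww'}$. The total rate out of $w$ is $4|w|$, which equals the diagonal element of $4H_0$. Thus $4H_0$ is a graph Laplacian, and we can use Barta's argument [16]. For any positive function $\varphi$,

$$
|\psi_w-\psi_{w'}|^2\ge\Big(1-\frac{\varphi_{w'}}{\varphi_w}\Big)|\psi_w|^2+\Big(1-\frac{\varphi_w}{\varphi_{w'}}\Big)|\psi_{w'}|^2 .
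$$

Summing over the edges gives

$$
4H_0\ge\inf_w e(w),\qquad e(w)=\sum_{w'}c_{ww'}\Big(1-\frac{\varphi_{w'}}{\varphi_w}\Big).\tag{10}
$$

A trial function of the kink-antikink type therefore yields a *lower* bound on the gap.

Let the first and last triplets of $w$ lie at $i$ and $j$, and put $\ell=j-i+1$. We take

$$
\varphi_w=\rho^{\,\ell}\,u(w_iw_{i+1}w_{i+2})\,u(w_jw_{j-1}w_{j-2}),\qquad\rho=\tfrac{10}{19},\tag{11}
$$

with an extra factor $0.98$ for the words of type $xy$, which have $\ell=2$. The function $u$ is invariant under permutations of $x,y,z$ and is listed in Table I.

First consider only the left factor $\rho^{-i}u(w_iw_{i+1}w_{i+2})$. Let $r_L$ be its ratio after and before a move, and put $e_L=\sum c\,(1-r_L)$. Only the bonds $(i-1,i),\dots,(i+2,i+3)$ contribute, and we number them $0,1,2,3$. Thus $e_L$ depends on four letters. For example, a word beginning with $xyy0$ has

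$$
\begin{aligned}
u\,e_L={}&[2\cdot988-\rho(980+988)]\\
&+[2(988-980)+(988-875)+(988-977/\rho)]\\
&+[2(988-885)]+[(988-980)+(988-969)]=433.9\ldots,
\end{aligned}
$$

where the brackets belong to the bonds $0$ to $3$. Table I lists all cases and shows that $e_L\ge0.438$. By reflection, the same holds for $e_R$.

**Table I.** The weights $u$, and the values of $u\,e_L$ (rounded down) for each fourth letter.

| First three letters | $u$ | $0$ | $x$ | $y$ | $z$ |
|---|---|---|---|---|---|
| $x00$ | 853 | 429 | 385 | 379 | 379 |
| $x0x$ | 881 | 393 | 405 | 427 | 427 |
| $x0y$ | 875 | 391 | 407 | 385 | 413 |
| $xx0$ | 849 | 438 | 384 | 375 | 375 |
| $xxx$ | 885 | 392 | 410 | 437 | 437 |
| $xxy$ | 876 | 397 | 415 | 388 | 424 |
| $xy0$ | 977 | 496 | 451 | 459 | 429 |
| $xyx$ | 980 | 455 | 438 | 466 | 464 |
| $xyy$ | 988 | 433 | 468 | 440 | 458 |
| $xyz$ | 969 | 524 | 453 | 445 | 425 |

For $\ell\ge4$ the extra factor plays no role, and

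$$
e=e_L+e_R-Y,\qquad Y=\sum c\,(r_L-1)(r_R-1).
$$

Bond $p$ from the left is bond $\ell-p$ from the right, so $Y=0$ for $\ell\ge7$. Call an end type I if it belongs to the last four rows of Table I, and type II otherwise. The weights give the following bounds.

| Quantity | Type I | Type II |
|---|---|---|
| Bond 1: $\sum c\,\lvert r-1\rvert$ | $1.04$ | $0.25$ ($0.291$ for $x00$) |
| Bond 2: $\sum c\,(r-1)^2$ | $0.0341$ | $0.0542$ |
| Bond 3: $\max\lvert r-1\rvert$ | $0.0197$ | $0.0425$ |

The total rate on a bond is at most $4$, so $\sum c\,|r-1|\le0.47$ on bond 2. Hence $Y\le4(0.0425)^2$ for $\ell=6$, and $Y\le2(0.47)(0.0425)$ for $\ell=5$. For $\ell=4$ there are three cases.

- If both ends are of type I, then $Y\le0.0341+2(1.04)(0.0197)$.
- If both are of type II, then $Y\le0.0542+2(0.25)(0.0425)$. The exception is a word with middle letters $00$, where the middle bond has no moves and $Y\le2(0.291)(0.0425)$.
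- If the types differ, a move on the middle bond has $r\le980/977$ for the type I end and $r\ge875/876$ for the other, with $|r-1|\le0.142$ for both. That bond contributes less than $0.002$. Thus $Y\le0.002+1.04(0.0425)+0.291(0.0197)$.

In all cases $Y<0.076$, and so $e>0.8$.

For $\ell\le3$ there are nine words up to permutation and reflection. Direct substitution of Eq. (11) in Eq. (10) gives the following values, rounded down.

| $w$ | $x$ | $xx$ | $xy$ | $x0x$ | $x0y$ | $xxx$ | $xxy$ | $xyx$ | $xyz$ |
|---|---|---|---|---|---|---|---|---|---|
| $e(w)$ | 1.29 | 1.25 | 0.98 | 0.84 | 0.87 | 0.87 | 0.83 | 0.98 | 1.25 |

Therefore

$$
H_0\ge\tfrac15\tag{12}
$$

on the whole space orthogonal to the dimer state.

We next extend this along the exact dimer line, where $H=H_0+\delta\mathcal N$ with $\delta=J_2-1\ge0$. Matrix elements between plane waves of words are continuous in $k$, so Eq. (12) holds at every $k$. Put $\kappa=\cos(k/2)$.

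In the sector $q=z$, let $\phi_1$ and $\phi_2$ be the normalized plane waves of $z$ and $xy+yx$, with phases referred to the centers of the words. Equation (6) gives

$$
H_0\phi_1=\phi_1-\frac{\kappa}{\sqrt2}\phi_2,\qquad\langle\phi_2|H_0|\phi_2\rangle=\tfrac32 .
$$

Diagonalizing $H$ on these two states gives the upper bound in Eq. (3).

For the lower bound, let $\psi$ be normalized, with components $\psi_1,\psi_2$ along $\phi_1,\phi_2$. The Cauchy-Schwarz inequality for the nonnegative form $H_0-\frac15$, applied to $\psi$ and $\phi_1$, gives

$$
\langle H_0-\tfrac15\rangle\ge\tfrac54\Big|\tfrac45\psi_1-\tfrac{\kappa}{\sqrt2}\psi_2\Big|^2 .
$$

Also $\langle\mathcal N\rangle\ge2-|\psi_1|^2$. Hence $\langle H\rangle-\frac15-2\delta$ is bounded below by the quadratic form of

$$
\begin{pmatrix}\frac45-\delta&-\kappa/\sqrt2\\-\kappa/\sqrt2&\frac58\kappa^2\end{pmatrix}
$$

in $(\psi_1,\psi_2)$. The determinant is $-5\delta\kappa^2/8$, so the lower eigenvalue is nonpositive. It therefore bounds the form for $|\psi_1|^2+|\psi_2|^2\le1$, which gives the lower bound in Eq. (3). The sectors $q=x,y$ are equivalent. In the sector $q=0$ we have $\mathcal N\ge2$, so the energy is at least $\frac15+2\delta$. This proves (b).

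Finally we treat the bond-alternation model. Number the spins $\boldsymbol S_1,\dots,\boldsymbol S_{2N}$ along the open chain, and write $H=\sum_jI_j\boldsymbol S_j\cdot\boldsymbol S_{j+1}$. Here $I_j=J_2$ for odd $j$ and $I_j=J_3$ for even $j$, except that $I_0=I_{2N}=0$. We use the Yangian generator [17]

$$
Q=\sum_{i<j}Q_{ij},\qquad Q_{ij}=S_i^+S_j^z-S_i^zS_j^+ .
$$

The argument is a Hamiltonian analog of the off-critical parafermionic identity of Ref. [18].

The operator $Q-Q_{j,j+1}$ is symmetric in the spins $j$ and $j+1$, so it commutes with their exchange. A two-spin calculation gives $[\boldsymbol S_j\cdot\boldsymbol S_{j+1},Q_{j,j+1}]=\frac12(S_j^+-S_{j+1}^+)$. Thus

$$
[H,Q]=\frac12\sum_j(I_j-I_{j-1})S_j^+ .\tag{13}
$$

Let $|C\rangle$ be a noncrossing valence-bond state. Of any two of its bonds, one encloses neither end of the other. That bond enters the terms of $Q$ coupling the two bonds only through its total spin, which vanishes. On a singlet $(i,j)$, the operator $Q_{ij}$ acts as $S_i^+=-S_j^+$. Hence

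$$
Q|C\rangle=\frac12\sum_{(i<j)\in C}(S_i^+-S_j^+)|C\rangle .\tag{14}
$$

Multiply each $S^z$ basis state by $-1$ for every down spin on an even site. In this Marshall basis the suitably oriented states $|C\rangle$ have nonnegative entries. So do the operators $(-1)^{j-1}S_j^+$. The ground state $\Psi_0$ and the lowest state $\Psi_1$ with $S^z=1$ are strictly positive in their sectors [13]. Thus

$$
\mu_j=(-1)^{j-1}\langle\Psi_1|S_j^+|\Psi_0\rangle>0 .
$$

Each projector $\frac14-\boldsymbol S_j\cdot\boldsymbol S_{j+1}$ maps a state $|C\rangle$ to a positive multiple of such a state. Applying $e^{-tH}$ to the dimer product and letting $t\to\infty$ shows that $\Psi_0$ is a nonnegative combination of the $|C\rangle$. Equation (14) then gives $|\langle\Psi_1|Q|\Psi_0\rangle|\le\frac12\sum_j\mu_j$.

Let $\Delta_1>0$ be the excitation energy of $\Psi_1$. Equation (13) gives

$$
\Delta_1\langle\Psi_1|Q|\Psi_0\rangle=\frac12\sum_j(-1)^{j-1}(I_j-I_{j-1})\mu_j\ \ge\ \frac{J_2-J_3}2\sum_j\mu_j .
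$$

Therefore $\Delta_1\ge J_2-J_3$. This covers all states with $S\ge1$.

It remains to exclude a lower singlet. In the color basis, the singlet projector on a $J_2$ bond averages over $s_n$, and that on a $J_3$ bond is $\delta_{s_n,s_{n+1}}$. For a partition $\pi$ of $\{1,\dots,N\}$, let $1_\pi$ be the indicator of colorings constant on its blocks. The projectors preserve the span of the $1_\pi$. They generate all $|C\rangle$ from the dimer product, which is the constant function, so this span contains all singlets.

Normalize $e^{-tH}1_\pi$ to a probability distribution $p_\pi^t$. After Trotter discretization, it is the law of the top row of a ferromagnetic four-state Potts model whose bottom row is wired according to $\pi$. We compare it with the fully wired partition $*$ through the random-cluster representation [19].

Reveal, one at a time, the edges touching the bottom cluster of the fully wired configuration. Monotonicity in the boundary condition allows us to couple the $\pi$ configuration below it. When this cluster is exhausted, the remaining edges have the same conditional law in both models, and we take them equal. The two top rows can then be colored identically unless the bottom cluster reaches the top.

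The probability that it reaches the top site $n$ equals the expectation of $\chi_z(s_n)$ when the bottom color is fixed to $0$. Removing the discretization, we obtain

$$
\frac12\|p_\pi^t-p_*^t\|_1\le\sum_n\frac{\langle\chi_z(s_n)|e^{-tH}|s\equiv0\rangle}{\langle1|e^{-tH}|s\equiv0\rangle}=O(e^{-\Delta_1t}),\tag{15}
$$

because $\chi_z(s_n)$ is a triplet state.

Suppose that a singlet $\Psi\perp\Psi_0$ had excitation energy $\varepsilon<\Delta_1$. As $t\to\infty$, the quantity $e^{\varepsilon t}\langle\Psi|p_\pi^t\rangle$ tends to a fixed positive multiple of $\langle\Psi|1_\pi\rangle/\langle\Psi_0|1_\pi\rangle$. By Eq. (15) this ratio is independent of $\pi$. Both states lie in the span of the $1_\pi$, so $\Psi$ is proportional to $\Psi_0$, a contradiction. This proves (c).

## IV. Summary and discussion

We have obtained analytic gap formulas for the double spin chain that hold as inequalities, in place of the variational estimates of Ref. [3]. Equation (2) is uniform in the system size. It covers an explicit open region containing the whole Shastry-Sutherland line $0\le J_3=2J_1<J_2$.

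At the end of this line, the bound $1/5$ is about 85% of the numerical value $0.234$ [20]. The kink-antikink variation gives $1/4$ [2]. Along the line, the domain-wall formula of Ref. [3] gives a flat band $\omega=J_2$, whereas Eq. (3) shows that $\omega(k)<J_2$ for every $k\ne\pi$. For example, $1.59<\omega(0)<1.72$ at $J_2=2$. At $k=\pi$ the two bounds coincide for $J_2\ge9/5$. The exact triplet of Caspers and Magnus [21] is then a lowest excitation at that wave number, and $\omega(\pi)=J_2$.

Equation (4) holds for every nonzero alternation and passes to the infinite-volume limit. At $(0,\frac32,\frac12)$ it gives $1$, compared with the bound $0.5347$ certified for rings and the numerical estimate $1.189$ in Ref. [11]. It does not reproduce the exponent $2/3$ at weak alternation.

Statement (d) is sharp for the uniform ring $J_2=J_3$ with $J_1\ge0$. The ground state stays nondegenerate for $J_1<J_2/2$, so its first level crossing occurs exactly at the M-G point for every size.

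Our bounds do not cover the whole parameter space. They do not reach the ladder point of Ref. [11], the isotropic ladder, or the Haldane limit. A uniform gap throughout the frustrated region $0<2J_1<J_3<J_2$ also remains open outside the part given by Eq. (2).
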